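# Integral homology of locally standard torus actions with arbitrary faces and Euler class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ayzenberg computed the homology of a manifold with a locally standard torus action under two hypotheses: the proper faces of the orbit space are acyclic, and the bundle of free orbits is trivial. We give an explicit finite chain complex that computes the integral homology with neither hypothesis. For a trivial bundle and arbitrary faces, we obtain an integral bigrading with bigraded Poincaré duality. For acyclic proper faces and an arbitrary bundle, we express the integral homology through the $h''$-numbers and homotopy invariants of the bundle, so it is independent of the characteristic function. We also determine the integral homology of every orientable toric origami manifold.

## 1. Introduction

### 1.1. Setting

Let $R$ be $\mathbb Z$ or a field. Homology has coefficients in $R$ unless stated otherwise. Let $N=\mathbb Z^n$, with basis $\varepsilon_1,\dots,\varepsilon_n$. Put $T=\mathbb R^n/N$ and $\Lambda=H_*(T)=\bigwedge(N\otimes R)$.

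Let $Q$ be a finite connected simplicial complex with subcomplexes $Q_1,\dots,Q_m$, called facets. Put
$$\partial Q=\bigcup_iQ_i,\qquad Q_J=\bigcap_{i\in J}Q_i,\qquad Q_\emptyset=Q,\qquad I(\sigma)=\{i:\sigma\subset Q_i\}.$$
A *face* $F$ is a component of some $Q_J$, labelled by $J$. Its codimension is $|F|=|J|$, and $\partial F=F\cap\bigcup_{i\notin J}Q_i$. It is *proper* if $J\ne\emptyset$.

A *characteristic function* is a family $\lambda_1,\dots,\lambda_m\in N$ such that, for each simplex $\sigma$, the $\lambda_i$ with $i\in I(\sigma)$ form part of a basis of $N\otimes R$. These vectors span a subtorus $T_\sigma$ and generate an ideal $\mathfrak a_\sigma\subset\Lambda$. We have
$$\bar\Lambda_\sigma:=\Lambda/\mathfrak a_\sigma=H_*(T/T_\sigma).$$

Let $Y\to Q$ be a principal $T$-bundle. Define $X=Y/\!\sim$ by dividing the fibres over the interior of each simplex $\sigma$ by $T_\sigma$. Let $f\colon Y\to X$ be the quotient map. We write $X|L$ and $Y|L$ for the parts over a subcomplex $L$.

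Every closed connected $2n$-manifold with a locally standard $T$-action has this form [Yo]. In that case $Q$ is a *manifold with faces* (a nice manifold with corners), which we give a PL triangulation with the faces as subcomplexes. The setting also includes the cones over simplicial posets studied in [A2].

Define the numbers $h_q$ and $h_q^\chi$ by
$$\sum_q h_qt^q=\sum_Ft^{|F|}(1-t)^{n-|F|},\qquad \sum_q h^\chi_qt^q=\sum_F\chi(F)\,t^{|F|}(1-t)^{n-|F|}.$$
For $1\le j\le n-1$ put
$$h''_j=h_j+\binom nj\sum_{p=0}^{j-1}(-1)^{j-p}\operatorname{rank}\widetilde H_p(\partial Q).$$

Following [A2], call $Q$ *Buchsbaum* if $\dim Q\le n$, $\partial Q\neq\emptyset$, and every proper face $F$ is acyclic, has dimension $n-|F|$, and satisfies $H_s(F,\partial F)=0$ for $s\ne n-|F|$. Examples are orientable $n$-manifolds with faces whose boundary is nonempty and whose proper faces are acyclic, and cones over Buchsbaum posets. For such $Q$, the $h''_j$ are the usual $h''$-numbers of the dual simplicial poset [A2, §§2, 5].

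### 1.2. Previous results

* Masuda and Panov [MP] treated the case where all faces, including $Q$, are acyclic.
* Ayzenberg [A2] computed $H_*(X)$ over a field when $Q$ is Buchsbaum **and** $Y$ is trivial. For such manifolds he proved bigraded Poincaré duality. The sequel [A3] treats cycles, intersections and integer coefficients under the same two hypotheses. For Buchsbaum $Q$ and general $Y$, the paper [A1] compares the second pages of the orbit-type spectral sequences of $X$ and $Y$.
* Yoshida [Yo] constructed a spectral sequence for general $X$. For trivial $Y$, its collapse **over $\mathbb Q$** follows from the theorem of Solomadin and Touzé on diagrams of tori [ST], [So]. Franz [Fr] proved the corresponding integral statement for smooth toric varieties.
* Yu [Yu] computed the cohomology groups of moment-angle manifolds over arbitrary manifolds with faces. The *equivariant* cohomology of locally standard actions is known in general by work of Yu [Yu] and Wei [We].
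* For orientable toric origami manifolds, the Betti numbers were found for acyclic templates [HP1], in dimension four [HP2], and for acyclic proper faces [AMPZ]. Some further partial results are in [HP2] and [AMPZ, §10]. The general case is stated as open in [AMPZ].

### 1.3. New results

Order the vertices of $Q$ and choose a simplicial cocycle $c\in Z^2(Q;N)$ representing the Euler class of $Y$. For vectors $z_s=\sum_jz_s^j\varepsilon_j\in N$ put
$$\pi[z_1|\cdots|z_r]=\sum_{j_1<\dots<j_r}z_1^{j_1}\cdots z_r^{j_r}\;\varepsilon_{j_1}\wedge\dots\wedge\varepsilon_{j_r}.$$

Let $\sigma=[v_0\dots v_k]$ with $k\ge1$, and let $\gamma$ be a permutation of $\{1,\dots,k-1\}$. Put $z_s^\gamma=c(v_a,v_{\gamma(s)},v_b)$, where $a<\gamma(s)<b$ are the nearest elements of $\{0,k,\gamma(1),\dots,\gamma(s-1)\}$. Define
$$\theta_\sigma=\sum_\gamma\operatorname{sgn}(\gamma)\,\pi[z^\gamma_1|\cdots|z^\gamma_{k-1}]\in\Lambda^{k-1}.$$
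Thus $\theta=1$ on edges and $\theta=c$ on triangles.

Let $\mathcal K=\bigoplus_\sigma\bar\Lambda_\sigma e_\sigma$, where $\deg e_\sigma=\dim\sigma$, and set
$$d(\omega e_\sigma)=(-1)^{\deg\omega}\sum_{i=1}^k(-1)^i\Big(\omega\,e_{\partial_i\sigma}-\omega\wedge\theta_{[v_0\dots v_i]}\,e_{[v_i\dots v_k]}\Big).\tag{1}$$
Here $\partial_i\sigma$ omits the vertex $v_i$.

**Theorem 1 (any faces, any bundle).** *We have $d^2=0$ and $H_*(X)\cong H_*(\mathcal K,d)$. The isomorphism holds for all pairs of subcomplexes of $Q$. It is compatible with their long exact sequences and with $f\colon Y\to X$, where $Y$ is regarded as the case of no facets.*

Let $H_{p,q}=H_p(Q;\bar\Lambda^q)$ be simplicial homology with coefficients in the system $\sigma\mapsto\bar\Lambda^q_\sigma$. Let $H^{p,q}$ be the cohomology of the dual complex.

**Theorem 2 (any faces, trivial bundle).** *Suppose $Y$ is trivial.*

(a) *$H_k(X)\cong\bigoplus_{p+q=k}H_{p,q}$.*

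(b) *$\sum_p(-1)^{p-q}\operatorname{rank}H_{p,q}=h_q^\chi$.*

(c) *Let $e\ge0$. If $H_s(F)=0$ for all proper faces $F$ and all $s>e$, then $H_{p,q}\cong H_p(Q)\otimes\Lambda^q$ for $p>q+e$. If $H_s(F,\partial F)=0$ for all proper faces $F$ and all $s<n-|F|-e$, then $H_{p,q}\cong H_p(Q,\partial Q)\otimes\Lambda^q$ for $p<q-e$.*

(d) *If $Q$ is an orientable $n$-manifold with faces, then $H_{p,q}\cong H^{n-p,n-q}$.*

Part (a) was known over $\mathbb Q$, as noted above. The case $e=0$ of (c) gives the off-diagonal formulas of [A2, Theorem 5].

For the next theorem, let $K_j$ be the $j$-skeleton of $\partial Q$, empty for $j<0$. Put
$$\Gamma^j_k=\operatorname{im}\big(H_k(Y,Y|K_{j-1})\to H_k(Y,Y|K_j)\big),$$
and let $\iota_j\colon\Gamma^{j-1}_{2j}\to\Gamma^j_{2j}$ be the natural map. We will see that these data depend only on the homotopy type of $(Q,\partial Q)$ together with the Euler class.

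**Theorem 3 (acyclic proper faces, any bundle).** *Let $Q$ be Buchsbaum. Then $H_0(X)=R$, $H_{2n}(X)\cong H_n(Q,\partial Q)$, and*
$$H_{2j+1}(X)\cong\Gamma^j_{2j+1}\qquad(0\le j\le n-1),$$
$$H_{2j}(X)\cong\Gamma^{j-1}_{2j}\oplus R^{\,h''_j+\operatorname{rank}\operatorname{coker}\iota_j}\qquad(1\le j\le n-1).$$
*For $1\le j\le n-1$, the submodule $\Phi_j\subset H_{2j}(X)$ carried by the orbits of dimension at most $j$ has rank $h''_j+\operatorname{rank}\ker\iota_j$.*

*In particular, $H_*(X)$, including its torsion, is independent of the characteristic function.*

For trivial $Y$, the Künneth formula gives
$$\Gamma^j_k=\bigoplus_{p\le j}H_p(Q,\partial Q)\otimes\Lambda^{k-p}\ \oplus\ \bigoplus_{p>j}H_p(Q)\otimes\Lambda^{k-p},$$
and we recover the Betti numbers of [A2]. For a cone, $\iota_j$ is injective, and we recover $\operatorname{rank}\Phi_j=h''_j$ [A2, Theorem 4]. An example in §4 shows that a nonzero Euler class can change both ranks and torsion.

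Finally, let $R=\mathbb Z$. For a face $G$, let $N_G\subset N$ be spanned by the $\lambda_i$ in its label. If $F\subset G$ and $|F|=|G|+1$, let $\lambda_{F,G}$ be the one additional vector belonging to $F$. Define
$$B_q\colon\bigoplus_{|F|=q}H_1(F)\to\bigoplus_{|G|=q-1}H_1(G)\otimes N/N_G,\qquad z\in H_1(F)\mapsto\sum_{G\supset F}z\otimes\lambda_{F,G}.$$
The target of $B_0$ is zero. Let $w_q=\operatorname{rank}\ker B_q$, and let $\mathcal T_q$ be the torsion subgroup of $\operatorname{coker}B_q$.

**Theorem 4.** *Let $X$ be an orientable toric origami manifold of dimension $2n$. More generally, let $Q$ be any orientable $n$-manifold with faces in which every face, including $Q$, is homotopy equivalent to a graph. Then*
$$H_{2q}(X;\mathbb Z)\cong\mathbb Z^{\,h^\chi_q+w_q+w_{n-q}}\oplus\mathcal T_q\qquad(0\le q\le n),$$
$$H_{2q+1}(X;\mathbb Z)\cong\mathbb Z^{\,w_q+w_{n-q-1}}\oplus\mathcal T_{n-q-1}\qquad(0\le q\le n-1).$$

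All results here are additive; we do not determine the cup product.

**Sources of the methods.** Section 2 uses twisted tensor products [Br], [Sz], Adams's cubes of paths [Ad], and the adjunction of divided-power variables [Ta]. The use of strictly commutative chains on a torus follows [Fr]. The resolution in Lemma 5 is Ayzenberg's [A1]. The groups $\ker B_q$ are analogues of the Minkowski weights of [FS].

## 2. Proof of Theorem 1

We use normalized singular chains. The shuffle product makes $C_*(T)$ a graded-commutative differential graded (dg) algebra. The chains on any $T$-space form a dg module over it.

### Step 1. A small algebra of chains

For $z_1,\dots,z_r\in N$, let $[z_1|\cdots|z_r]$ be the projection to $T$ of the affine simplex with vertices $0,z_1,z_1+z_2,\dots$. These simplices span a dg subalgebra $A\subset C_*(T)$, which is the normalized bar complex of $N$. Since $T=K(N,1)$, the inclusion is a quasi-isomorphism. Thus $H(A)=\Lambda$, and $[z]$ represents $z$. Also $[z]^2=[z|z]-[z|z]=0$.

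The formula for $\pi$ defines a map of dg algebras $\pi\colon A\to(\Lambda,0)$. It is a chain map because each of its coordinates is a cup product of coordinate $1$-cocycles on $N$.

To check multiplicativity, expand $\pi$ of a shuffle product. A shuffle together with an index set $J$ is the same as a pair of disjoint index sets $J',J''$ with union $J$. The sign of the shuffle is the sign in $\varepsilon_{J'}\wedge\varepsilon_{J''}=\pm\varepsilon_J$. So the expansion is the product of the two images.

Since $\pi[z]=z$, the map $\pi$ induces the identity on $\Lambda$.

### Step 2. Cubes in the bundle

We first construct $Y$ from $c$. For each simplex $\sigma$ and each $\beta\in C^1(\sigma;N)$ with $\delta\beta=c|_\sigma$, take a copy of $T\times\sigma$, with points $\psi_\beta(\xi,x)$. Glue these copies by restriction to faces and by
$$\psi_{\beta+\delta g}(\xi,x)=\psi_\beta(\xi-g(x),x).$$
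Here $g\in C^0(\sigma;N)$ is extended affinely and reduced modulo $N$. The gluing is consistent, because $\delta g$ determines $g$ up to a constant in $N$.

The result is a principal $T$-bundle. Over the $1$-skeleton it has the section $\psi_0(0,\cdot)$. In a chart $\psi_\beta$ over a triangle $\sigma$, this section winds around $\partial\sigma$ by $\delta\beta(\sigma)=c(\sigma)$. So the obstruction cocycle is $c$, and we may identify the bundle with $Y$.

Fix $\sigma=[v_0\dots v_k]$ and $\beta$. Identify the vertices of $[0,1]^k$ with the subsets of $\{1,\dots,k\}$, and triangulate the cube by chains of subsets. Its fundamental chain is the shuffle product of $k$ intervals. For $S=\{i_1<\dots<i_r\}$ put
$$\eta(S)=\beta(v_0v_{i_1})+\beta(v_{i_1}v_{i_2})+\dots+\beta(v_{i_{r-1}}v_{i_r}),\qquad x(S)=v_{i_r},$$
with $\eta(\emptyset)=0$ and $x(\emptyset)=v_0$. Extend $\eta$ and $x$ affinely over each simplex of the cube. Let $y_\sigma\in C_k(Y|\sigma)$ be the image of the fundamental chain under $\psi_\beta(\eta,x)$.

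Replacing $\beta$ by $\beta+\delta g$ adds $g(x)-g(v_0)$ to $\eta$. Hence $y_\sigma$ is independent of $\beta$. The projection of $y_\sigma$ to $Q$ is $\sigma$, because all but one of the projected simplices are degenerate.

For $k\ge1$, let $a_\sigma\in A_{k-1}$ be the image of the fundamental chain of $[0,1]^{k-1}$ under the piecewise affine map to $T$ given by $S\mapsto\eta(S\cup\{k\})$. Inserting an index $i$ between neighbours $a<b$ changes $\eta$ by
$$\beta(v_av_i)+\beta(v_iv_b)-\beta(v_av_b)=c(v_a,v_i,v_b).$$
Therefore $a_\sigma=\sum_\gamma\operatorname{sgn}(\gamma)[z_1^\gamma|\cdots|z_{k-1}^\gamma]$, and $\pi(a_\sigma)=\theta_\sigma$.

The face $i\notin S$ of the cube gives the same construction for $\partial_i\sigma$. On the face $i\in S$, the sum defining $\eta$ splits at $v_i$. Consequently
$$\partial y_\sigma=\sum_{i=1}^{k}(-1)^i\big(y_{\partial_i\sigma}-a_{[v_0\dots v_i]}\,y_{[v_i\dots v_k]}\big),\tag{2}$$
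$$\partial a_\sigma=\sum_{i=1}^{k-1}(-1)^i\big(a_{\partial_i\sigma}-a_{[v_0\dots v_i]}\,a_{[v_i\dots v_k]}\big).\tag{3}$$

Let $P=\bigoplus_\sigma Ae_\sigma$. Define $de_\sigma$ by (2), with $e$ in place of $y$, and extend by the Leibniz rule.

To see that $d^2=0$, assign to each face of $[0,1]^k$ an element $a_{\sigma_1}\cdots a_{\sigma_r}e_{\sigma_{r+1}}$ as follows. Delete from $\sigma$ the vertices whose coordinate is fixed at $0$, and cut the remaining sequence at the vertices whose coordinate is fixed at $1$. By (3) and the definition of $d$, this assignment carries the cubical boundary to $d$. It sends the whole cube to $e_\sigma$, so $d^2e_\sigma=0$.

### Step 3. Dividing by the stabilizers

For $I\subset\{1,\dots,m\}$, let $A_I=A\langle u_i:i\in I\rangle$ be obtained by adjoining divided-power variables of degree $2$ with
$$du_i^{(r)}=[\lambda_i]\,u_i^{(r-1)}.$$
Filter $A_{I(\sigma)}$ by degree in the $u_i$. The first page is $\Lambda\langle u_i:i\in I(\sigma)\rangle$. Since the $\lambda_i$ are part of a basis, this is the tensor product of an exterior algebra on the remaining basis vectors with the complexes $\bigwedge(\lambda_i)\langle u_i\rangle$. Each of the latter has homology $R$ in degree zero. Hence the inclusion of $A$ induces
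$$H(A_{I(\sigma)})=\Lambda/\mathfrak a_\sigma.\tag{4}$$

Since $I(\tau)\supset I(\sigma)$ for $\tau\subset\sigma$, the module $\widehat P=\bigoplus_\sigma A_{I(\sigma)}e_\sigma$ is a subcomplex of $A_{\{1,\dots,m\}}\otimes_AP$. Define maps
$$\mathcal K\longleftarrow\widehat P\longrightarrow C_*(X).$$
They send $ae_\sigma$, for $a\in A$, to $\pi(a)e_\sigma$ and to $a\cdot f_*y_\sigma$ respectively. They send all terms involving a variable $u_i$ to zero.

Both maps commute with $d$. In view of (1) and (2), we need only check that they kill multiples of $[\lambda_i]e_\sigma$ for $i\in I(\sigma)$. For the left map, this holds because $\lambda_i\in\mathfrak a_\sigma$. For the right map, the action on $X|\sigma$ factors through $T/T_\sigma$. There $[\lambda_i]$ is a constant loop, and so is zero in normalized chains. The left map is onto, so $d^2=0$ on $\mathcal K$.

Filter all three complexes by the skeleta of $Q$. The space $X|\sigma$ is obtained from $X|\partial\sigma$ by attaching $(T/T_\sigma)\times\sigma$ along $(T/T_\sigma)\times\partial\sigma$. Thus, as a $\Lambda$-module,
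$$H_*(X|\sigma,X|\partial\sigma)=\bar\Lambda_\sigma\otimes H_k(\sigma,\partial\sigma).$$
The class of $f_*y_\sigma$ generates this module, since it projects to $\sigma$. By (4), both maps are quasi-isomorphisms on the filtration quotients. They are therefore quasi-isomorphisms.

The maps restrict to every subcomplex of $Q$. They are also compatible with the inclusion $P\subset\widehat P$, which corresponds to $f$. This proves the naturality statements. ∎

## 3. Proof of Theorem 2

For $J=\{i_1<\dots<i_r\}$ put $\lambda_J=\lambda_{i_1}\wedge\dots\wedge\lambda_{i_r}$. Write $\lambda_F=\lambda_J$ if $F$ has label $J$. The degree-$q$ part $(\lambda_F\Lambda)^q$ is free of rank $\binom{n-r}{q-r}$. In particular it vanishes for $r>q$.

**Lemma 5.** *For subcomplexes $L'\subset L$ of $Q$, the complex $C_*(L,L';\bar\Lambda^q)$ is naturally quasi-isomorphic to the total complex of*
$$\bigoplus_{|J|=r}C_s(L\cap Q_J,\,L'\cap Q_J)\otimes(\lambda_J\Lambda)^q,\qquad0\le r\le q.$$
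*The differential in $r$ is the alternating sum of the inclusions obtained by deleting an element of $J$. Deleting the column $r=0$ and lowering degrees by one gives the same statement for the coefficients $\mathfrak a^q$.*

*Proof.* It suffices to prove, for $I=I(\sigma)$, the exactness of
$$\cdots\to\bigoplus_{J\subset I,\ |J|=2}\lambda_J\Lambda\to\bigoplus_{i\in I}\lambda_i\Lambda\to\Lambda\to\bar\Lambda_\sigma\to0.$$
Extend the $\lambda_i$, $i\in I$, to a basis. The sequence splits according to the monomials in this basis. A monomial containing no $\lambda_i$ contributes an isomorphism $R\to R$. Any other monomial contributes the augmented chain complex of a nonempty simplex. ∎

In particular there is a spectral sequence
$$\mathcal E^1_{r,s}=\bigoplus_{|F|=r}H_s(F)\otimes(\lambda_F\Lambda)^q\ \Longrightarrow\ H_{r+s,q},\qquad0\le r\le q.\tag{5}$$

**(a)** Take $c=0$. Then $\theta_\sigma=0$ for $\dim\sigma\ge2$. In exterior degree $q$, formula (1) becomes $(-1)^q$ times the simplicial boundary. Apply Theorem 1.

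**(b)** Take Euler characteristics in (5).

**(c)** Under the first hypothesis, Lemma 5 gives $H_p(Q;\mathfrak a^q)=0$ for $p\ge q+e$. Now use the exact sequence $0\to\mathfrak a\to\Lambda\to\bar\Lambda\to0$.

Under the second hypothesis, filter $\partial Q$ by codimension of faces. The quotients have homology $H_p(F,\partial F;\bar\Lambda_F^q)$, where $\bar\Lambda_F$ is the value of $\bar\Lambda$ on $F\setminus\partial F$. This vanishes unless $q\le n-|F|\le p+e$. So $H_p(\partial Q;\bar\Lambda^q)=0$ for $p<q-e$. Now use the exact sequence of $(Q,\partial Q)$.

**(d)** By (5), barycentric subdivision does not change $H_{p,q}$. In the subdivision, let $D_\sigma$ be the dual cone of $\sigma$, formed by the flags $\sigma_0<\sigma_1<\cdots$ with $\sigma_0\ge\sigma$. Let $\dot D_\sigma$ be formed by those with $\sigma_0>\sigma$. Then $D_\sigma$ is a ball of dimension $n-\dim\sigma$, with boundary $\dot D_\sigma\cup(D_\sigma\cap\partial Q)$.

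Apply Lemma 5 to $(D_\sigma,\dot D_\sigma)$. The intersection of this pair with $Q_J$ is empty unless $J\subset I(\sigma)$. In that case it is the cone on the link of $\sigma$ in the manifold $Q_J$, relative to that link.

* If $J\ne I(\sigma)$, then $\sigma$ lies in the boundary of $Q_J$. The link is a ball, and the relative homology vanishes.
* If $J=I(\sigma)$, the link is a sphere, possibly empty. The relative homology is $R$ in degree $n-|J|-\dim\sigma$.

Hence $H_*(D_\sigma,\dot D_\sigma;\bar\Lambda^q)$ is concentrated in the top degree $n-\dim\sigma$.

We identify the relative cycles in that degree. The top simplices of $D_\sigma$ lie in no facet, so their coefficients are in $\Lambda^q$. The cycle condition at interior codimension-one simplices forces the chain to be $\omega[D_\sigma]$ for a single $\omega\in\Lambda^q$. The condition at codimension-one simplices in $Q_i$ says that $\omega\in\lambda_i\Lambda$. So the relative cycles are the chains $\omega[D_\sigma]$ with
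$$\omega\in\bigcap_{i\in I(\sigma)}(\lambda_i\Lambda)^q=(\lambda_{I(\sigma)}\Lambda)^q.$$

Filtering by the dimension of dual cones shows that these chains form a complex computing $H_{*,q}$. Orient the dual cones using the orientation of $Q$. As in classical Poincaré duality, the differential is then, up to sign, the simplicial coboundary in $\sigma$. Under the perfect pairing $\Lambda^q\times\Lambda^{n-q}\to\Lambda^n\cong R$, the module $(\lambda_{I(\sigma)}\Lambda)^q$ is the annihilator of $\mathfrak a_\sigma^{n-q}$. It is therefore dual to $\bar\Lambda_\sigma^{n-q}$, naturally in $\sigma$. So the complex computes $H^{n-*,n-q}$. ∎

## 4. Proof of Theorem 3

Let $Q$ be Buchsbaum. The system $\mathfrak a$ is supported on $\partial Q$. By Lemma 5, $H_*(\partial Q;\mathfrak a^q)$ is the homology of a complex of free modules whose term in degree $p$ is $\bigoplus_{|F|=p+1}(\lambda_F\Lambda)^q$, for $0\le p\le q-1$. Therefore
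$$H_p(\partial Q;\mathfrak a^q)=0\ \text{ for }p\ge q,\qquad H_{q-1}(\partial Q;\mathfrak a^q)\text{ is free},\tag{6}$$
$$\sum_p(-1)^p\operatorname{rank}H_p(\partial Q;\mathfrak a^q)=\binom nq-(-1)^qh_q.\tag{7}$$
The vanishing in (6) is the key corollary of [A1].

For $\mathcal M\in\{\mathfrak a,\Lambda,\bar\Lambda\}$, formula (1) defines a complex $\mathcal K(\mathcal M)=\bigoplus_\sigma\mathcal M_\sigma e_\sigma$. We write $\mathcal K(L,L';\mathcal M)$ for its relative versions. There is an exact sequence
$$0\to\mathcal K(\mathfrak a)\to\mathcal K(\Lambda)\to\mathcal K(\bar\Lambda)\to0,\tag{8}$$
whose surjection models $f$ by Theorem 1.

### Step 1. The filtration by faces

Let $W_p$ be the union of the proper faces of dimension at most $p$. Thus $W_p\subset K_p$ and $W_{n-1}=\partial Q$. Put $Y_p=Y|W_p$ and $X_p=X|W_p$. Let $E^r_{p,q}(\mathcal M)$ be the spectral sequence of this filtration on $\mathcal K(\partial Q;\mathcal M)$.

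The part of (1) that lowers the dimension of simplices by exactly one is, up to sign, the simplicial boundary. On $\mathcal K(W_p,W_{p-1};\mathcal M)$, the homology of this part is concentrated in the top simplex dimension $p$, by the Buchsbaum condition. Taking the component on $p$-simplices therefore gives
$$E^1_{p,q}(\mathcal M)\cong\bigoplus_{F\text{ proper},\ \dim F=p}H_p(F,\partial F)\otimes\mathcal M_F^q.$$
These modules are free.

For a chain $z$ over $W_p$, the component of $dz$ on $(p-1)$-simplices involves only the simplicial boundary. So $d^1$ is the same as for $c=0$, and
$$E^2_{p,q}(\mathcal M)=H_p(\partial Q;\mathcal M^q).$$

Since $\bar\Lambda^q_F=0$ for $q>\dim F$, we also have
$$E^1_{p,q}(\mathfrak a)=E^1_{p,q}(\Lambda)\ \text{ for }q>p,\qquad H_k(X_p)=0\ \text{ for }k>2p.\tag{9}$$
In particular,
$$H_k(X)=H_k(X,X_{j-1})\quad\text{for }k\ge2j.\tag{10}$$
For $j=n$, this and (1) give $H_{2n}(X)\cong H_n(Q,\partial Q)\otimes\Lambda^n$. Also $H_0(X)=R$, since $X$ is connected.

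### Step 2. Invariance of $\Gamma$

Define $\Gamma^j_k$ using either the filtration $K$ or the filtration $W$. In both cases, the long exact sequences of triples form an exact couple. Its derived couple contains the exact sequences
$$E^2_{j,k-j}(\Lambda)\to\Gamma^{j-1}_k\to\Gamma^j_k\to E^2_{j-1,k-j}(\Lambda)\to\Gamma^{j-2}_{k-1}.\tag{11}$$
In both cases $E^2_{p,q}(\Lambda)=H_p(\partial Q)\otimes\Lambda^q$, and $\Gamma^j_k=H_k(Y)$ for $j<0$. By induction on $j$ and the five lemma, the inclusions $W_j\subset K_j$ induce isomorphisms on all $\Gamma^j_k$.

The same argument applies to a bundle map covering a cellular homotopy equivalence of pairs $(Q,\partial Q)$. This proves the homotopy invariance stated in §1.3. From now on we use the filtration $W$.

### Step 3. Comparing $X$ and $Y$

Fix $0\le j\le n-1$, and put $U_k=H_k(\mathcal K(\partial Q,W_{j-1};\mathfrak a))$. Sequence (8) gives an exact sequence
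$$\cdots\to U_k\xrightarrow{\alpha_k}H_k(Y,Y_{j-1})\to H_k(X,X_{j-1})\to U_{k-1}\to\cdots.\tag{12}$$

In the spectral sequence converging to $U_*$, the second page in columns $p>j$ is $H_p(\partial Q;\mathfrak a^q)$. If $p>j$ and $p+q\le2j+2$, then $p\ge q$, so this group vanishes by (6). Hence
$$U_k=\operatorname{coker}\big(d^1\colon E^1_{j+1,k-j}(\mathfrak a)\to E^1_{j,k-j}(\mathfrak a)\big)\qquad(k\le2j+1).\tag{13}$$

Let
$$\partial\colon H_k(Y,Y_{j-1})\to H_{k-1}(Y_{j-1},Y_{j-2})=E^1_{j-1,k-j}(\Lambda)$$
be the connecting map. Its kernel is $\Gamma^{j-1}_k$. By naturality, $\partial\alpha_k$ is induced by $d^1$, followed by the inclusion $E^1(\mathfrak a)\subset E^1(\Lambda)$. For $k\le2j$ we have $E^2_{j,k-j}(\mathfrak a)=0$. So $\partial\alpha_k$ is injective, and hence so is $\alpha_k$.

For $k=2j$ the injection splits. Indeed, consider
$$\partial\alpha_{2j}(U_{2j})=d^1E^1_{j,j}(\mathfrak a)\ \subset\ \ker\big(d^1|E^1_{j-1,j}(\mathfrak a)\big)\ \subset\ E^1_{j-1,j}(\mathfrak a)=E^1_{j-1,j}(\Lambda).$$
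The first quotient is free by (6), and the second embeds in a free module. So $\partial\alpha_{2j}$ has a left inverse, and $U_{2j}$ is free.

Now (10) and (12) give
$$H_{2j+1}(X)\cong\operatorname{coker}\alpha_{2j+1},\qquad H_{2j}(X)\cong\operatorname{coker}\alpha_{2j},$$
$$H_{2j}(Y,Y_{j-1})\cong H_{2j}(X)\oplus U_{2j}.\tag{14}$$

By (13) and (9), the image of $\alpha_{2j+1}$ is the image of $E^1_{j,j+1}(\Lambda)=H_{2j+1}(Y_j,Y_{j-1})$. The exact sequence of the triple $(Y,Y_j,Y_{j-1})$ now gives
$$H_{2j+1}(X)\cong\Gamma^j_{2j+1}.$$

The target of $\partial$ is free, so $\Gamma^{j-1}_{2j}$ contains all the torsion of $H_{2j}(Y,Y_{j-1})$. By (14),
$$\operatorname{Tors}H_{2j}(X)\cong\operatorname{Tors}\Gamma^{j-1}_{2j}.\tag{15}$$

### Step 4. The even ranks

Let $1\le j\le n-1$. Let $M$ be the image of $E^1_{j,j}(\Lambda)$ in $H_{2j}(Y,Y_{j-1})$. By (13), it contains $\alpha_{2j}(U_{2j})$. The module $E^1_{j,j}(\Lambda)$ surjects onto $E^1_{j,j}(\bar\Lambda)=H_{2j}(X_j)$. Hence
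$$\Phi_j\cong M/\alpha_{2j}(U_{2j}),\qquad H_{2j}(X)/\Phi_j\cong\Gamma^j_{2j}.\tag{16}$$

The map $\partial$ sends $M$ onto $d^1E^1_{j,j}(\Lambda)$. Its kernel on $M$ is the image of $E^2_{j,j}(\Lambda)$, which equals $\ker\iota_j$ by (11). Therefore
$$\operatorname{rank}\Phi_j=\operatorname{rank}\ker\iota_j+\rho,\qquad\rho=\operatorname{rank}d^1E^1_{j,j}(\Lambda)-\operatorname{rank}d^1E^1_{j,j}(\mathfrak a).$$

By (9), the complexes $E^1_{*,j}(\mathfrak a)$ and $E^1_{*,j}(\Lambda)$ agree in degrees below $j$. So their homology agrees in degrees below $j-1$. In degree $j-1$, the homology rank of the first exceeds that of the second by $\rho$. Using (6) and (7), we get
$$\binom nj\sum_{p=0}^{j-1}(-1)^p\operatorname{rank}H_p(\partial Q)+(-1)^{j-1}\rho=\binom nj-(-1)^jh_j.$$
This says that $\rho=h''_j$, which proves the formula for $\operatorname{rank}\Phi_j$.

By (16),
$$\operatorname{rank}H_{2j}(X)=h_j''+\operatorname{rank}\ker\iota_j+\operatorname{rank}\Gamma^j_{2j}=h''_j+\operatorname{rank}\operatorname{coker}\iota_j+\operatorname{rank}\Gamma^{j-1}_{2j}.$$
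Together with (15), this determines the finitely generated module $H_{2j}(X)$. ∎

**Example.** Let $n=4$ and $R=\mathbb Z$. Let $Q$ be the interior connected sum of the simplex $\Delta^4$ and the $4$-torus. Let $x_1,\dots,x_4$ be the standard basis of $H^1(Q)$, and take the Euler class $\ell(x_1x_2+x_3x_4)\otimes\varepsilon_1$ with $\ell\geq 0$. Then $Y=Y'\times(S^1)^3$ for a circle bundle $Y'$. Also $h_1''=1$ and $\Gamma^0_2=H_2(Y)/\operatorname{im}H_2(T)$.

For $\ell>0$, the Gysin sequence gives $H_2(Y')\cong\mathbb Z^5\oplus(\mathbb Z/\ell)^4$. The Künneth formula then gives $\Gamma^0_2\cong H_2(Y')\oplus\mathbb Z^{12}$. By (11), $\operatorname{coker}\iota_1\cong\ker(N\to H_1(Y))$, which has rank one. So, for every characteristic function,
$$H_2(X;\mathbb Z)\cong\mathbb Z^{19}\oplus(\mathbb Z/\ell)^4.$$
For $\ell=0$ the answer is $\mathbb Z^{23}$.

## 5. Proof of Theorem 4

On an orientable toric origami manifold the action is locally standard. Every face of the orbit space, including the orbit space itself, is homotopy equivalent to a subgraph of the template graph. See [HP1, §5] and [AMPZ, §§1–2] for these facts. The free part is an orientable principal $T$-bundle over the interior of $Q$, so $Q$ is orientable. It therefore suffices to prove the more general statement.

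Since $H^2(Q;N)=0$, the bundle $Y$ is trivial and Theorem 2 applies. The spectral sequence (5) is concentrated in rows $s=0,1$ and columns $0\le r\le q$. Its first page consists of free groups.

For $|F|=q$, identify $(\lambda_F\Lambda)^q$ with $\mathbb Z$ using the generator $\lambda_F$. For $|G|=q-1$, identify $N/N_G$ with $(\lambda_G\Lambda)^q$ by $v\mapsto v\wedge\lambda_G$. The alternating sign in Lemma 5 cancels the sign in $\lambda_F=\pm\lambda_{F,G}\wedge\lambda_G$. So $d^1\colon\mathcal E^1_{q,1}\to\mathcal E^1_{q-1,1}$ is $B_q$.

No other differential meets the position $(q,1)$, and it is the only position of total degree $q+1$. The same holds for the dual double complex. Hence
$$H_{p,q}=H^{p,q}=0\quad(p>q+1),\qquad H_{q+1,q}\cong\ker B_q\cong\mathbb Z^{w_q},$$
$$H^{q+1,q}\cong\operatorname{coker}B_q^{\mathsf T}\cong\mathbb Z^{w_q}\oplus\mathcal T_q.$$
The last isomorphism follows from the Smith normal form.

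By Theorem 2(d), $H_{p,q}=0$ for $p<q-1$, and
$$H_{q-1,q}\cong H^{n-q+1,n-q}\cong\mathbb Z^{w_{n-q}}\oplus\mathcal T_{n-q}.$$
Theorem 2(b) then gives
$$\operatorname{rank}H_{q,q}=h^\chi_q+w_q+w_{n-q}.$$
By universal coefficients, $\operatorname{Tors}H_{q,q}\cong\operatorname{Tors}H^{q+1,q}\cong\mathcal T_q$.

Finally, Theorem 2(a) gives $H_{2q}(X)\cong H_{q,q}$ and $H_{2q+1}(X)\cong H_{q+1,q}\oplus H_{q,q+1}$. ∎

**Special cases.** If the proper faces are acyclic, then $w_0=b_1(Q)$, while the other $w_q$ and all $\mathcal T_q$ vanish. This recovers the Betti numbers and the torsion-freeness proved in [AMPZ].

For $Q=S^1\times[0,1]$, the map $B_1\colon\mathbb Z^2\to N$ has columns $\lambda_1,\lambda_2$. We get the homology of $S^1\times S^3$ when these vectors form a basis, and that of $S^1\times S^1\times S^2$ when they coincide. These are the two examples of [A2, §7].

For any orientable toric origami $6$-manifold, the theorem gives
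$$b_3(X)=2\operatorname{rank}\Big\{(z_i)\in\bigoplus_iH_1(Q_i):\ \sum_iz_i\otimes\lambda_i=0\text{ in }H_1(Q)\otimes N\Big\}.$$
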